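\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\uK}{\underline K}

\begin{document}
\begin{center}
{\Large\bf The critical uptake exponent in nonlocal\\[2mm] advection-diffusion systems with spatial memory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the spatial memory model
\[
\begin{cases}
u_t=D\Delta u+\nabla\cdot(u\,\nabla W*k),&x\in\T^d,\ t>0,\\
k_t=\rho u^\delta-\mu k,&x\in\T^d,\ t>0,
\end{cases}
\]
and its multi-species versions. Salmaniw and Potts conjectured that $\delta=1+2/d$ separates boundedness from finite-time blow-up, and that at this value solutions are global but may be unbounded. We prove all three assertions in every dimension, for a class of smooth attractive kernels containing the cosine and Gaussian kernels. At the critical exponent we also find the exact critical mass and the optimal exponential growth rate above it. For kernels with regularity $\alpha\in[0,2]$ and any number of species, we prove global existence when $\delta\le1+\alpha/d$. This includes linear uptake with the top-hat kernel, and the exponent is optimal for each $\alpha\in[1,2]$.
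\end{quote}

\section{Introduction}

We are interested in the following model for $n$ populations which move in response to remembered information:
\begin{equation}\label{1.1}
\begin{cases}
\partial_tu_i=D_i\Delta u_i+\nabla\cdot\Big(u_i\sum_{j=1}^n\nabla W_{ij}*k_j\Big),&x\in\T^d,\ t>0,\\
\partial_tk_i=\tilde D_i\Delta k_i+g_i(u)-h_i(u)k_i,&x\in\T^d,\ t>0,\\
u_i(x,0)=u_{i0}(x),\quad k_i(x,0)=k_{i0}(x),&x\in\T^d.
\end{cases}
\end{equation}
Here $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge1$, $D_i>0$ and $\tilde D_i\ge0$. The function $u_i$ is a population density, and $k_i$ is a map which stores memories or marks left on the landscape. The kernels $W_{ij}$ describe how the maps are perceived. The uptake rates $g_i$ and the decay rates $h_i$ are nonnegative functions in $C^1([0,\infty)^n)$. In most applications $\tilde D_i=0$.

Systems of this kind were used by Potts and Lewis \cite{PL16,PL19} to explain territorial patterns; see the survey \cite{WS}. For $n=d=1$, a kernel of bounded variation and $g\le Mh$, global weak solutions were obtained in \cite{LSPSW}. The closest work to ours is that of Salmaniw and Potts \cite{SP}, who treated all $n$ and $d$ with $\tilde D_i=0$ and $W_{ij}\in W^{2,\infty}$. Under the conditions $g_i(z)\le Mh_i(z)(1+|z|^\beta)$ and $h_i(z)\le A(1+|z|^\eta)$, they proved global existence if $\beta<2/d$, or if $\beta=2/d$ and $\eta\le1$. They obtained uniform boundedness when $g_i\le Mh_i$.

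To test these conditions they considered one species with power-law uptake and constant decay,
\begin{equation}\label{1.2}
\begin{cases}
u_t=D\Delta u+\nabla\cdot(u\,\nabla W*k),&x\in\T^d,\ t>0,\\
k_t=\rho u^\delta-\mu k,&x\in\T^d,\ t>0,\\
u(x,0)=u_0(x),\quad k(x,0)=k_0(x),&x\in\T^d,
\end{cases}
\end{equation}
where $D,\rho,\mu>0$. On the basis of the stationary states and of simulations for the cosine kernel in one dimension, they made the following conjecture in \cite{SP}.
\begin{itemize}
\item[(C1)] If $\delta<1+2/d$, all solutions are bounded uniformly in time.
\item[(C2)] If $\delta=1+2/d$, all solutions are global, but they may become unbounded in infinite time.
\item[(C3)] If $\delta>1+2/d$, finite-time blow-up is possible.
\end{itemize}
The purpose of this paper is to prove (C1)--(C3).

For comparison, in the Keller--Segel system with signal production $u^\delta$ the critical exponent is $2/d$; see \cite{LT} for boundedness and \cite{Win} for blow-up in a parabolic-elliptic version. In \eqref{1.2} the kernel is regular, and a singularity can form only if the total size $K=\int k$ of the map diverges. Formally, a concentrated map confines $u$ to a region of width $K^{-1/2}$, so that $K'\approx cK^{d(\delta-1)/2}-\mu K$. The difficulty in justifying this is that for large $\delta$ the density has no time to equilibrate, and that a tiny amount of mass caught elsewhere could take over the uptake.

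In what follows $\int$ denotes integration over $\T^d$ unless another set is shown, $\|\cdot\|_p$ is the $L^p$ norm, and $|z|=\sum_iz_i$ for $z\in[0,\infty)^n$. The letters $c,C$ stand for positive constants whose values may change. Initial data are always continuous and nonnegative. The solution and its maximal existence time $\Tm$ are those of Lemma \ref{l2.1}. We write $W\in\mathcal K_\alpha$ if
\begin{itemize}
\item $0\le\alpha\le1$, $W\in BV(\T^d)$ and $|\nabla W|(B_r(x))\le Cr^{d-1+\alpha}$ for all $x$ and $0<r\le1$; or
\item $1<\alpha\le2$ and $\nabla W\in C^{0,\alpha-1}(\T^d)$.
\end{itemize}
Thus $\mathcal K_2=W^{2,\infty}$, Lipschitz kernels belong to $\mathcal K_1$, and the top-hat kernel (a multiple of the indicator function of a ball) belongs to $\mathcal K_0$.

We begin with the full system. The case $\alpha=2$ gives (C1) and the first half of (C2).

\begin{theo}\label{t1}
Let $0\le\alpha\le2$ and $W_{ij}\in\mathcal K_\alpha$. Suppose that
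\begin{equation}\label{1.3}
g_i(z)\le M_1(1+|z|^\delta)+M_2h_i(z)(1+|z|^\beta),\qquad h_i(z)\ge\mu,
\end{equation}
where $M_1,M_2,\mu\ge0$, $0<\delta\le1+\alpha/d$ and $0\le\beta<\max\{\alpha,1\}/d$. Then every solution of \eqref{1.1} is global and grows at most exponentially. If in addition either $M_1=0$, or $\mu>0$ and $\delta<1+\alpha/d$, then
\[
\sup_{t>0}\sum_{i=1}^n\big(\|u_i(t)\|_\infty+\|k_i(t)\|_\infty\big)<\infty .
\]
\end{theo}

The next two results concern \eqref{1.2} with a kernel satisfying
\begin{equation}\label{W}
\begin{gathered}
W\in C^2(\T^d),\quad W(-x)=W(x),\quad D^2W(0)=aI\ \text{ with }a>0,\\
\Delta W(x)<da\ \text{ for }x\ne0 .
\end{gathered}
\end{equation}
Examples are $W=-\sum_i\cos x_i$ and the negative of a periodized Gaussian. We write $m=\int u_0$. Above the critical exponent, populations of any mass can collapse.

\begin{theo}\label{t2}
Assume \eqref{W} and $\delta>1+2/d$. For all $m,\ep>0$ there are smooth positive data with $\int u_0=m$ such that the solution of \eqref{1.2} has $\Tm<\ep$ and
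\[
\liminf_{t\to\Tm}\int_{B_s(0)}u(x,t)\,dx\ge(1-\ep)m\qquad\text{for every }s>0 .
\]
\end{theo}

At the critical exponent the mass decides, and the threshold is explicit.

\begin{theo}\label{t3}
Assume \eqref{W} and $\delta=1+2/d$, and set
\[
m_c=\Big(\frac{2\pi D\mu\,\delta^{d/2}}{a\rho}\Big)^{1/\delta},\qquad \lambda_*=\mu\Big(\Big(\frac m{m_c}\Big)^\delta-1\Big).
\]
All solutions of \eqref{1.2} are global, and the following hold.
\begin{itemize}
\item[\rm(i)] If $m<m_c$, every solution is bounded uniformly in time.
\item[\rm(ii)] If $m\ge m_c$, every solution satisfies $\limsup_{t\to\infty}t^{-1}\log\|u(t)\|_\infty\le d\lambda_*/2$.
\item[\rm(iii)] If $m>m_c$ and $0<\lambda<\lambda_*$, there are smooth positive data of mass $m$ for which $\|u(t)\|_\infty\ge ce^{d\lambda t/2}$ for all $t\ge0$.
\end{itemize}
\end{theo}

Finally, the exponent really drops when the kernel is less regular.

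\begin{theo}\label{t4}
Let $1\le\alpha\le2$, $W(x)=\sum_{i=1}^d|\sin(x_i/2)|^\alpha\in\mathcal K_\alpha$ and $\delta>1+\alpha/d$. Let $u_0$ be any positive constant and $k_0=\Lambda\prod_{i=1}^d(1+\cos x_i)$. If $\Lambda$ is large enough, then the solution of \eqref{1.2} blows up in finite time.
\end{theo}

\begin{remark}
Theorem \ref{t1} covers all cases of \cite[Theorem 3.3]{SP}, and it also allows diffusing maps, which were left aside in \cite[Remark 3.4]{SP}. It answers questions about two of the examples in \cite[Section 3.1]{SP}. The landscape marking model $g_i=a_iu_i$, $h_i=b_i>0$ has bounded solutions in every dimension if $\alpha>0$, and global solutions for the top-hat kernel. The interaction memory model $g_i=u_i\sum_{j\ne i}a_{ij}u_j$, $h_i=b_i$ with $\alpha=2$ is globally solvable for $d\le2$. For $d\ge3$ it can blow up, since for two identical species it reduces to \eqref{1.2} with $\delta=2$.
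\end{remark}

\begin{remark}
We do not decide whether solutions with $m=m_c$ are bounded in Theorem \ref{t3}, or whether the exponent $1+\alpha/d$ is optimal for $\alpha<1$.
\end{remark}

Several of our tools are classical: Nash's differential inequality \cite{Nash}, Gross's method of varying the Lebesgue exponent \cite{Gross}, and its use for sharp bounds in advection-diffusion equations by Carlen and Loss \cite{CL}. Concentration estimates for aggregation-diffusion equations with Lipschitz kernels and no memory can be found in \cite{BBKL}.

Section 2 contains the local theory, two linear estimates and two functional inequalities. Theorem \ref{t1} is proved in Section 3. In Section 4 we construct concentrating solutions by a continuity argument and match them with a sharp upper bound, which gives Theorems \ref{t2} and \ref{t3}. Section 5 treats the kernels of Theorem \ref{t4}.

\section{Local existence and preliminaries}

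Let $G_\sigma(x)=(2\pi\sigma)^{-d/2}e^{-|x|^2/(2\sigma)}$ on $\R^d$. Functions on $\T^d$ are identified with periodic functions on $\R^d$, so that $e^{tD\Delta}f=G_{2Dt}*f$. By a solution we mean a continuous nonnegative distributional solution.

\begin{lem}\label{l2.1}
Let $W_{ij}\in BV(\T^d)$. Then \eqref{1.1} has a unique solution on a maximal interval $[0,\Tm)$. The masses $\int u_i$ are constant, and if $\Tm<\infty$, then $\limsup_{t\to\Tm}\sum_i\|u_i(t)\|_\infty=\infty$. If $W_{ij}\in C^2$, then $u_i\in W^{2,1}_{p,\rm loc}(\T^d\times(0,\Tm))$ for all $p<\infty$, and $u_i>0$ for $t>0$ unless $u_{i0}\equiv0$.
\end{lem}

\begin{proof}
For a continuous field $b$ on $\T^d\times[0,T]$, the linear problem
\begin{equation}\label{2.1}
v_t=D\Delta v+\nabla\cdot(vb),\qquad v(0)=v_0\ge0,
\end{equation}
has a unique continuous solution. This follows from Duhamel's formula and $\|\nabla G_{2Dt}\|_{L^1(\R^d)}=Ct^{-1/2}$, which also show that $v$ depends locally Lipschitz continuously on $b$ in the supremum norm. The mass is conserved, and $v\ge0$ by approximation with smooth $b$.

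Given a continuous $\tilde u\ge0$, solve the second equation of \eqref{1.1} with $\tilde u$ in place of $u$. Then solve the first one with the resulting $k$. Since $\|\nabla W*k\|_\infty\le|\nabla W|(\T^d)\|k\|_\infty$, the map $\tilde u\mapsto u$ is a contraction of the set $\{0\le\tilde u_i\le2\|u_{i0}\|_\infty+1\}$, for a time $T>0$ depending only on upper bounds for the data. This gives existence and uniqueness. The blow-up criterion follows because $k$ stays bounded on bounded time intervals as long as $u$ does.

If $W_{ij}\in C^2$, the drift and its divergence are continuous. The last claims then follow from parabolic $L^p$ theory and the strong maximum principle.
\end{proof}

By uniqueness, the classical solutions of \cite[Theorem 3.2]{SP} coincide with these solutions. The next lemma measures how strongly a given drift can concentrate a density.

\begin{lem}\label{l2.2}
Let $v$ solve \eqref{2.1} on $[0,T]$, let $m=\int v_0$, and let $B\ge1$.

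{\rm(i)} If $1\le\alpha\le2$ and $|b(x,t)-b(y,t)|\le B|x-y|^{\alpha-1}$, then
\[
\|v(t)\|_\infty\le2\|v_0\|_\infty+CmB^{d/\alpha}.
\]

{\rm(ii)} If $0\le\alpha\le1$, $|b|\le B$, and $\nu$ is a nonnegative measure on $\T^d$ with $\nu(B_r(x))\le Lr^{d-1+\alpha}$ for all $x$ and $r\le1$, then
\[
\|\nu*v(t)\|_\infty\le2\|\nu*v_0\|_\infty+CLmB^{1-\alpha}.
\]
In both cases $C$ depends only on $d$, $D$ and $\alpha$.
\end{lem}

\begin{proof}
(i) Let $U=\sup_{[0,T]}\|v\|_\infty$ and fix $(x_0,t_0)$. As in the usual parametrix construction, we center the heat kernel on a flow line. By Peano's theorem there is a curve with $X'=-b(X,s)$ and $X(t_0)=x_0$. Put $\varphi(y,s)=G_{2D(t_0-s)}(y-X(s))$. Then
\[
\frac d{ds}\int_{\R^d}v\varphi=\int_{\R^d}v\,\big(b(X(s),s)-b(y,s)\big)\cdot\nabla\varphi\le CBU(t_0-s)^{\alpha/2-1}.
\]
Let $0<\tau\le1$ and integrate from $s_0=(t_0-\tau)_+$ to $t_0$. The term at $s_0$ is at most $\|v_0\|_\infty$ if $t_0\le\tau$, and at most $Cm\tau^{-d/2}$ otherwise. Hence
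\[
U\le\|v_0\|_\infty+Cm\tau^{-d/2}+CB\tau^{\alpha/2}U .
\]
The choice $\tau=cB^{-2/\alpha}$ with $c$ small gives (i).

(ii) Covering $\R^d$ by balls of radius $\sqrt\tau$, we see that $\|G_{2D\tau}*\nu\|_\infty\le CL\tau^{(\alpha-1)/2}$. By Duhamel's formula,
\[
v(t_0)\le G_{2D(t_0-s_0)}*v(s_0)+B\int_{s_0}^{t_0}|\nabla G_{2D(t_0-s)}|*v(s)\,ds .
\]
We convolve with $\nu$ and set $N=\sup_{[0,T]}\|\nu*v\|_\infty$. This yields
\[
N\le\|\nu*v_0\|_\infty+CLm\tau^{(\alpha-1)/2}+CB\tau^{1/2}N,
\]
and we take $\tau=cB^{-2}$.
\end{proof}

We also need the logarithmic Sobolev inequality on the torus with the Euclidean constant.

\begin{lem}\label{l2.3}
There is $C_0=C_0(d)>0$ such that, for $s>0$ and $f\in H^1(\T^d)$ with $\|f\|_2=1$,
\begin{equation}\label{2.2}
\int f^2\log f^2\le2s\Big(\int|\nabla f|^2+C_0\Big)-\frac d2\log(2\pi s)-d .
\end{equation}
Moreover, if $\delta>1$ and $\theta=d(\delta-1)/2$, then every $f\in H^1(\T^d)$ satisfies
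\begin{equation}\label{2.3}
\Big(\int f^2\Big)^{1+1/\theta}\le C\Big(\int|\nabla f|^2+\int f^2\Big)\Big(\int|f|^{2/\delta}\Big)^{\delta/\theta}.
\end{equation}
\end{lem}

\begin{proof}
For $F\in H^1(\R^d)$ we have \cite[Theorem 8.14]{LL}
\[
\int_{\R^d}F^2\log\frac{F^2}{\|F\|_2^2}\le2s\int_{\R^d}|\nabla F|^2-\Big(\frac d2\log(2\pi s)+d\Big)\|F\|_2^2 .
\]
Choose finitely many smooth $\xi_j$, each supported in a ball of radius $1$, with $\sum_j\xi_j^2=1$. Apply the inequality to $f_j=\xi_jf$ and add. On the right we use
\[
\sum_j|\nabla f_j|^2=|\nabla f|^2+f^2\sum_j|\nabla\xi_j|^2 .
\]
With $m_j=\int f^2\xi_j^2$, the sum on the left equals
\[
\int f^2\log f^2+\sum_j\Big(\int f^2\xi_j^2\log\xi_j^2-m_j\log m_j\Big).
\]
Each bracket is nonnegative by Jensen's inequality, which proves \eqref{2.2}.

For \eqref{2.3} we may assume $\|f\|_2=1$. Taking $s=(\int|\nabla f|^2+C_0)^{-1}$ in \eqref{2.2} and using Jensen's inequality again, we find
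\[
\log\int|f|^{2/\delta}\ge-\Big(1-\frac1\delta\Big)\int f^2\log f^2\ge-\frac\theta\delta\log\big(C\|f\|_{H^1}^2\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $b_i=\sum_j\nabla W_{ij}*k_j$ and $\bar\alpha=\max\{\alpha,1\}$. Write $[b]$ for $\|b\|_\infty$ if $\alpha\le1$, and for the $C^{0,\alpha-1}$ seminorm if $\alpha>1$. For $t<\Tm$ define the nondecreasing functions
\[
B(t)=1+\max_i\sup_{s\le t}[b_i(s)],\qquad U(t)=\sup_{s\le t}\big\||u(s)|\big\|_\infty .
\]
If $\alpha>0$ we may assume $\delta\ge1$, by increasing $\delta$ to $1$ if necessary. Constants in this section may depend on the data, but not on $t$.

\begin{lem}\label{l3.1}
There is $q\in[0,1]$, with $q<1$ when $\delta<1+\alpha/d$, such that for $t<\Tm$,
\begin{equation}\label{3.1}
U(t)\le CB(t)^{d/\bar\alpha},\qquad B(t)\le C+CM_1\int_0^te^{-\mu(t-s)}B(s)^q\,ds .
\end{equation}
\end{lem}

\begin{proof}
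The first bound is Lemma \ref{l2.2}(i). By \eqref{1.3} and comparison, for $s\le t$ we have
\begin{equation}\label{3.2}
k_i(s)\le\|k_{i0}\|_\infty+M_2\big(1+U(t)^\beta\big)+M_1\int_0^se^{-\mu(s-\tau)}e^{(s-\tau)\tilde D_i\Delta}\big(1+|u(\tau)|^\delta\big)\,d\tau .
\end{equation}
Indeed, the right side is a supersolution of the equation for $k_i$ on $[0,t]$.

If $\alpha>1$, then $[b_i]\le C\sum_j\int k_j$. The conservation of mass gives
\[
\int|u|^\delta\le CU^{\delta-1}\le CB^q,\qquad q=\frac{d(\delta-1)}\alpha .
\]
If $\alpha\le1$, put $\nu=\sum_{i,j}|\nabla W_{ij}|$, so that $[b_i]\le\sum_j\|\nu*k_j\|_\infty$. For $\delta\ge1$, Lemma \ref{l2.2}(ii) gives
\[
\|\nu*|u|^\delta\|_\infty\le U^{\delta-1}\|\nu*|u|\|_\infty\le CB^q,\qquad q=d(\delta-1)+1-\alpha .
\]
In the remaining case $\alpha=0$, $\delta<1$, H\"older's inequality gives the same bound with $q=\delta$. In each case $q$ has the stated properties.

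The heat semigroup preserves integrals and does not increase $\|\nu*f\|_\infty$. Since $B$ is nondecreasing, \eqref{3.2} therefore implies
\[
B(t)\le C+CB(t)^{d\beta/\bar\alpha}+CM_1\int_0^te^{-\mu(t-s)}B(s)^q\,ds .
\]
As $d\beta/\bar\alpha<1$, the middle term is absorbed by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $q\le1$ and $B\ge1$, Gronwall's inequality gives $B(t)\le Ce^{Ct}$. By \eqref{3.1} and \eqref{3.2}, both $u$ and $k$ grow at most exponentially, so $\Tm=\infty$.

If $M_1=0$, then $B\le C$. If $\mu>0$ and $q<1$, then $B\le C+CB^q$, and again $B$ is bounded. In both cases \eqref{3.1} and \eqref{3.2} bound $u$ and $k$ uniformly in time.
\end{proof}

\section{Proofs of Theorem \ref{t2} and Theorem \ref{t3}}

In this section we assume \eqref{W} and $\delta\ge1+2/d$. We set
\[
\theta=\frac{d(\delta-1)}2\ge1,\qquad \Phi=W*k,\qquad K=\int k,\qquad E=\int u^\delta .
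\]
Then $K'=\rho E-\mu K$ and $\Delta\Phi\le daK$. For smooth $\psi$, $p>1$ and $t>0$, integration by parts gives
\begin{align}
\frac d{dt}\int\psi u^p={}&-\frac{4D(p-1)}p\int\psi|\nabla u^{p/2}|^2\notag\\
&+\int u^p\big(D\Delta\psi-\nabla\psi\cdot\nabla\Phi+(p-1)\psi\Delta\Phi\big).\label{4.1}
\end{align}
We first construct concentrating solutions, treating Theorem \ref{t2} and Theorem \ref{t3}(iii) together. Balls are centered at $0$.

\medskip
{\it The weight.} Fix $r_1\in(0,1)$ with $D^2W\ge\frac a2I$ in $B_{r_1}$. Since $\nabla W(0)=0$, we have $x\cdot\nabla W\ge\frac a2|x|^2$ there. Let $\chi=\tilde\chi(|x|)$, where $\tilde\chi$ is smooth, $0\le\tilde\chi'\le1$, $\tilde\chi(s)=s$ for $s\le r_1/2$, and $\tilde\chi$ is constant for $s\ge r_1$. Put $\psi=\chi^2\in C^\infty(\T^d)$.

Then $\nabla\psi\cdot\nabla W\ge0$ everywhere, and $\nabla\psi\cdot\nabla W\ge a\psi$ in $B_{r_1/2}$. Outside $B_{r_1/2}$ we have $\max\Delta W<da$. Hence there is $\gamma>0$ such that
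\begin{equation}\label{4.2}
(\delta-1)\psi\Delta W-\nabla\psi\cdot\nabla W\le(2\theta a-\gamma)\psi\quad\text{in }\T^d .
\end{equation}
This gap is what prevents distant mass from dominating the uptake.

\medskip
{\it The parameters.} For small $\ep>0$ put
\[
a_\ep=a-2\ep,\qquad \varkappa=\frac{(1-\ep)a_\ep}D,\qquad c_\ep=m^\delta(\delta^{-d/2}-\ep)^\delta\Big(\frac\delta{2\pi}\Big)^\theta .
\]
If $\theta>1$, let $F(y)=y^{1+\eta}$ with $0<\eta<\min\{1,\theta-1\}$. If $\theta=1$ and $m>m_c$, let $F(y)=\lambda y$ with $0<\lambda<\lambda_*$; in this case $\rho c_\ep\varkappa-\mu\to\lambda_*$ as $\ep\to0$. In both cases, for every small $\ep$,
\begin{equation}\label{4.3}
F(y)\le\min\big\{2\ep a_\ep y^2,\ \rho c_\ep(\varkappa y)^\theta-\mu y\big\}\quad\text{for all large }y .
\end{equation}

Choose $r\le r_1/2$ with $D^2W\ge(a-\ep)I$ in $B_r$. By uniform continuity there is $\ep_1>0$ such that, in the operator norm,
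\[
|D^2W(x-y)-D^2W(x)|\le\frac\ep2\Big(1+\frac{\psi(y)}{\ep_1}\Big)\quad\text{for all }x,y\in\T^d .
\]
Suppose that $k$ is even and $Y:=\int\psi k\le\ep_1K$. Then $|D^2\Phi-KD^2W|\le\ep K$ and $\nabla\Phi(0)=0$, so that $|\nabla\Phi-K\nabla W|\le\ep K|x|$. Note that $|x||\nabla\psi|\le C\psi$, and that $\gamma$ does not depend on $\ep$. For small $\ep$ we thus obtain from \eqref{4.2} that
\begin{gather}
x\cdot\nabla\Phi\ge a_\ep K|x|^2\quad\text{in }B_r,\label{4.4}\\
(\delta-1)\psi\Delta\Phi-\nabla\psi\cdot\nabla\Phi\le2\theta a_\ep K\psi\quad\text{in }\T^d .\label{4.5}
\end{gather}
We fix such an $\ep$, so small that also $(2\theta+1)a_\ep\ge2\theta a$ and $\ep<\delta^{-d/2}$.

\medskip
{\it The data.} Let $\Gamma$ be the periodization of $G_{\sigma_0}$, and set
\[
u_0=m\Gamma,\qquad k_0=K_0\Gamma,\qquad K_0=\frac1{\varkappa\sigma_0}.
\]
The number $\sigma_0>0$ will be taken small, and no constant below depends on it. By uniqueness, $u$ and $k$ are even in $x$. Define $\sigma$ and $\uK$ by
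\[
\sigma'=2D-2a_\ep K\sigma,\quad\sigma(0)=\sigma_0;\qquad \uK'=F(\uK),\quad\uK(0)=K_0 .
\]
Let $T_0\in(0,\infty]$ be the existence time of $\uK$, and let
\[
T^*=\sup\big\{t<\min\{\Tm,T_0\}:\ Y\le\ep_1K\text{ and }K\ge\uK/2\text{ on }[0,t]\big\}.
\]
Since $Y(0)\le d\sigma_0K_0$, we have $T^*>0$ for small $\sigma_0$. The inequalities \eqref{4.4} and \eqref{4.5} hold on $[0,T^*)$.

\medskip
The first lemma says that $u$ is almost as concentrated as $mG_{\sigma(t)}$.

\begin{lem}\label{l4.1}
There is a number $\eta_0$, tending to $0$ as $\sigma_0\to0$, such that for $t<T^*$, $0<R\le r$ and $\ell>0$,
\begin{equation}\label{4.6}
\int_{B_R}u(x,t)e^{-|x|^2/(2\ell)}\,dx\ge m\Big[\Big(1+\frac{\sigma(t)}\ell\Big)^{-d/2}-\frac{\eta_0}{R^4}\Big].
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal L=\partial_s+D\Delta-\nabla\Phi\cdot\nabla$. Let $\varphi$ be the bounded solution of
\[
\varphi_s+D\Delta\varphi-a_\ep K(s)\,x\cdot\nabla\varphi=0\ \text{ in }\R^d\times(0,t),\qquad\varphi(x,t)=e^{-|x|^2/(2\ell)} .
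\]
At each time $\varphi$ is a centered Gaussian with $0<\varphi\le1$. It is radially decreasing, so \eqref{4.4} gives $\mathcal L\varphi\ge0$ in $B_r$. The function $G_{\sigma(s)}$ solves the adjoint of the equation for $\varphi$. Therefore
\[
\int_{\R^d}G_{\sigma_0}\varphi(\cdot,0)=\int_{\R^d}G_{\sigma(t)}\varphi(\cdot,t)=\Big(1+\frac{\sigma(t)}\ell\Big)^{-d/2}.
\]
Next let $C_1=D^2(d+2)^2/a_\ep$ and
\[
\zeta(x,s)=R^{-4}\Big(|x|^4+C_1\int_s^t\frac{d\tau}{K(\tau)}\Big).
\]
By \eqref{4.4}, in $B_r$ we have
\[
R^4\mathcal L\zeta\le-\frac{C_1}K+4D(d+2)|x|^2-4a_\ep K|x|^4\le0 .
\]
The function $(\varphi-\zeta)_+$ vanishes for $|x|\ge R$, so it may be regarded as a function on $\T^d$. Approximating the positive part by smooth convex nondecreasing functions which vanish on $(-\infty,0]$, we see that $s\mapsto\int u(\varphi-\zeta)_+$ is nondecreasing. Since $u_0\ge mG_{\sigma_0}$, the left side of \eqref{4.6} is at least $m\int_{\R^d}G_{\sigma_0}(\varphi-\zeta)(\cdot,0)$. As $K\ge\uK/2$, this proves \eqref{4.6} with
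\[
\eta_0=d(d+2)\sigma_0^2+2C_1\int_0^{T_0}\frac{dt}{\uK}=d(d+2)\sigma_0^2+2C_1\int_{K_0}^\infty\frac{dy}{yF(y)} .\qedhere
\]
\end{proof}

This gives a lower bound for the uptake, and hence for the size of the map.

\begin{lem}\label{l4.2}
If $\sigma_0$ is small, then on $[0,T^*)$,
\[
E\ge c_\ep\sigma^{-\theta},\qquad K\ge\uK,\qquad\sigma\le\frac1{\varkappa\uK}\le\sigma_0 .
\]
Moreover, $m_\chi:=\sup_{t<T^*}\int\chi^{2/\delta}u$ tends to $0$ as $\sigma_0\to0$.
\end{lem}

\begin{proof}
We may assume $\eta_0\le\ep r^4$. Take $R=r$ and $\ell=\sigma/(\delta-1)$ in \eqref{4.6}. By H\"older's inequality,
\[
m^\delta(\delta^{-d/2}-\ep)^\delta\le E\Big(\int_{\R^d}e^{-\delta|x|^2/(2\sigma)}\,dx\Big)^{\delta-1}=E\Big(\frac{2\pi\sigma}\delta\Big)^\theta,
\]
which is the first bound. With $w=1/\sigma$ we now have
\[
K'\ge\rho c_\ep w^\theta-\mu K,\qquad w'=2a_\ep Kw-2Dw^2 .
\]
This system is cooperative. By \eqref{4.3}, the pair $(\uK,\varkappa\uK)$ is a subsolution with the same initial values when $K_0$ is large. The comparison principle for cooperative systems gives the other two bounds.

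Letting $\ell\to\infty$ in \eqref{4.6}, we find that the mass outside $B_R$ is at most $m\eta_0R^{-4}$. Since $\chi\le\min\{|x|,1\}$, it follows that $m_\chi\le m(R^{2/\delta}+\eta_0R^{-4})$. It remains to take $R=\eta_0^{1/8}$.
\end{proof}

We close the continuity argument by showing that almost all uptake takes place near the origin.

\begin{lem}\label{l4.3}
If $\sigma_0$ is small, then $T^*=\min\{\Tm,T_0\}$.
\end{lem}

\begin{proof}
{\it Step 1: $E<\sigma^{-\theta-1/2}$ on $[0,T^*)$.} This holds at $t=0$, because $E(0)\le C\sigma_0^{-\theta}$. We use \eqref{4.1} with weight $1$, the bound $\Delta\Phi\le daK$, and \eqref{2.3} with $f=u^{\delta/2}$. They give
\[
E'\le-cE^{1+1/\theta}+(2\theta aK+C)E .
\]
At a first time with $E=\sigma^{-\theta-1/2}$ we would therefore have
\[
\frac d{dt}\log(E\sigma^{\theta+1/2})\le-c\sigma^{-1-\frac1{2\theta}}+C+\frac{(2\theta+1)D}\sigma+\big(2\theta a-(2\theta+1)a_\ep\big)K .
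\]
The last term is nonpositive and $\sigma\le\sigma_0$. So the right side is negative for small $\sigma_0$, which is impossible.

{\it Step 2: $Z:=\int\psi u^\delta<\ep_2\sigma^{-\theta}$ on $[0,T^*)$, where $\ep_2=\ep_1c_\ep/2$.} This holds at $t=0$, because $Z(0)\le C\sigma_0^{1-\theta}$. The function $f=\chi u^{\delta/2}$ satisfies
\[
\int f^2=Z\le E,\qquad\int f^{2/\delta}\le m_\chi,\qquad\int|\nabla f|^2\le2\int\psi|\nabla u^{\delta/2}|^2+CE .
\]
Hence \eqref{4.1}, \eqref{4.5} and \eqref{2.3} yield
\[
Z'\le-c\,m_\chi^{-\delta/\theta}Z^{1+1/\theta}+CE+2\theta a_\ep KZ .
\]
Consider a first time with $Z=\ep_2\sigma^{-\theta}$. The terms containing $K$ cancel in the derivative of $\log(Z\sigma^\theta)$, and Step 1 gives
\[
\frac d{dt}\log(Z\sigma^\theta)\le\frac1\sigma\Big(-c\,m_\chi^{-\delta/\theta}\ep_2^{1/\theta}+\frac{C\sigma_0^{1/2}}{\ep_2}+2\theta D\Big).
\]
By Lemma \ref{l4.2} this is negative for small $\sigma_0$, again a contradiction.

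{\it Step 3: conclusion.} Step 2 and Lemma \ref{l4.2} show that $Z\le\ep_1E/2$. Since $Y'=\rho Z-\mu Y$, we get
\[
\Big(\frac{\ep_1}2K-Y\Big)'\ge-\mu\Big(\frac{\ep_1}2K-Y\Big).
\]
The bracket is positive at $t=0$. Thus $Y\le\ep_1K/2$ and $K\ge\uK$ on $[0,T^*)$. Both conditions defining $T^*$ hold with a margin, and the claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
It suffices to treat small $\ep$. Here $T_0=K_0^{-\eta}/\eta$, which is less than $\ep$ for small $\sigma_0$, and $\uK\to\infty$ as $t\to T_0$. By Lemmas \ref{l4.2} and \ref{l4.3}, $\Tm\le T_0$ and $T^*=\Tm$.

The maximum principle gives $\|u(t)\|_\infty\le\|u_0\|_\infty\exp(da\int_0^tK)$. Hence $\int_0^{\Tm}K=\infty$ by Lemma \ref{l2.1}. Dominated convergence now shows that
\[
\sigma(t)=\sigma_0e^{-2a_\ep\int_0^tK}+2D\int_0^te^{-2a_\ep\int_s^tK}\,ds\to0\quad\text{as }t\to\Tm .
\]
From \eqref{4.6} with $R=r$ we obtain, for all $s,\ell>0$,
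\[
\liminf_{t\to\Tm}\int_{B_s}u\ge m\big(1-\ep-e^{-s^2/(2\ell)}\big).
\]
Letting $\ell\to0$ finishes the proof.
\end{proof}

We turn to the critical case, and now allow arbitrary data with $m>0$. Solutions are global by Theorem \ref{t1}. Put
\[
\bar K(t)=\sup_{s\le t}K(s),\qquad\kappa_*=\frac{a\,m^\delta}{2\pi D\,\delta^{d/2}},
\]
so that $\rho\kappa_*-\mu=\lambda_*$. The next lemma shows that no solution has asymptotically more uptake than a Gaussian.

\begin{lem}\label{l4.4}
Let $\delta=1+2/d$. For each $\ep>0$ there is $L\ge1$ such that
\[
E(t)\le(1+\ep)\kappa_*\max\{\bar K(t),L\}\qquad\text{for all }t>1 .
\]
\end{lem}

\begin{proof}
Fix $t>1$, and set $\omega=a\max\{\bar K(t),L\}$ and $\sigma=D/\omega$. On $[0,t]$ we have $\Delta\Phi\le d\omega$. Lemma \ref{l2.2}(i) gives $\|u\|_\infty\le C\omega^{d/2}$ there, with $C$ independent of $t$ and $L$. Define $p=p(s)\in(1,\delta]$ by
\[
1-\frac1p=\Big(1-\frac1\delta\Big)e^{-2\omega(t-s)},\qquad\text{so that}\quad\frac{p'}{p^2}=\frac{2\omega(p-1)}p .
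\]
With $f=u^{p/2}/\|u^{p/2}\|_2$, \eqref{4.1} yields
\[
\frac d{ds}\log\|u\|_p\le\frac{p'}{p^2}\int f^2\log f^2-\frac{4D(p-1)}{p^2}\int|\nabla f|^2+\frac{p-1}p\,d\omega .
\]
We apply \eqref{2.2} with parameter $\sigma/p$. The gradient terms cancel, and we are left with
\[
\frac d{ds}\log\|u\|_p\le\frac{p'}{p^2}\Big(-\frac d2\log\frac{2\pi\sigma}p-\frac d2+2C_0\sigma\Big).
\]
On the other hand,
\[
\log\|G_\sigma\|_{L^p(\R^d)}=-\frac d2\Big(1-\frac1p\Big)\log(2\pi\sigma)-\frac d{2p}\log p,
\]
and the $s$-derivative of this expression is $\frac{p'}{p^2}\big(-\frac d2\log\frac{2\pi\sigma}p-\frac d2\big)$. Consequently the function
\[
Q(s)=\log\|u(s)\|_{p(s)}-\log\|G_\sigma\|_{L^{p(s)}(\R^d)}
\]
satisfies $Q(t)\le Q(t-1)+2C_0\sigma$.

At $s=t-1$ we have $1-1/p\le e^{-2\omega}$ and $\|u\|_p\le m^{1/p}(C\omega^{d/2})^{1-1/p}$. Hence $Q(t)\le\log m+o(1)$ as $L\to\infty$, uniformly in $t$. Since $\theta=1$, this means
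\[
E(t)\le(1+o(1))\,m^\delta\,\frac{\delta^{-d/2}}{2\pi\sigma}=(1+o(1))\,\kappa_*\frac\omega a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The case $m=0$ is trivial. Let $\lambda\ge0$ and $\lambda>\lambda_*$. Choose $\ep$ with $(1+\ep)\rho\kappa_*-\mu<\lambda$, take $L$ from Lemma \ref{l4.4}, and let $A>\max\{L,\bar K(1)\}$. At a first time with $K=Ae^{\lambda t}$ we would have $t>1$ and $\bar K=K>L$. Then
\[
K'\le\big((1+\ep)\rho\kappa_*-\mu\big)K<\lambda K,
\]
which is impossible. So $K\le Ae^{\lambda t}$, and Lemma \ref{l2.2}(i) gives $\|u(t)\|_\infty\le Ce^{d\lambda t/2}$. This proves (ii).

If $m<m_c$, we may take $\lambda=0$. Then $u$ is bounded, and so is $k$ because $\mu>0$. This proves (i).

For (iii) we use the data constructed above with $F(y)=\lambda y$. Now $T_0=\Tm=\infty$, so Lemmas \ref{l4.2} and \ref{l4.3} give $E(t)\ge c_\ep\varkappa K_0e^{\lambda t}$ for all $t$. Since $E\le m\|u\|_\infty^{2/d}$, the assertion follows.
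\end{proof}

\section{Proof of Theorem \ref{t4}}

Let $w(x)=|\sin(x/2)|^\alpha$ on $\T=\T^1$. A function on $\T$ is called symmetric decreasing if it is even and nonincreasing on $(0,\pi]$. The convolution of two such integrable functions is again symmetric decreasing. This is clear for indicator functions of arcs centered at $0$, and the general case follows by superposition.

The problem first reduces to one space variable.

\begin{lem}\label{l5.1}
For the data of Theorem \ref{t4}, we have $u=m\prod_if(x_i,t)$ with $\int_\T f=1$, and all one-dimensional marginals of $k$ equal one function $\kappa$. Both $f$ and $\kappa$ are symmetric decreasing. With $\phi=w*\kappa$, they satisfy
\begin{equation}\label{5.1}
f_t=Df_{xx}+(f\phi_x)_x,\qquad\kappa_t=\rho m^\delta\Big(\int_\T f^\delta\Big)^{d-1}f^\delta-\mu\kappa .
\end{equation}
\end{lem}

\begin{proof}
The stated properties are closed under uniform convergence. It thus suffices to show that the contraction in Lemma \ref{l2.1} preserves them.

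If $\tilde u$ has the stated form, the marginals of $k$ solve the second equation in \eqref{5.1}, and so they are symmetric decreasing. The $i$-th component of the drift is $\phi_x(x_i,t)$. Hence the new density is the product generated by the solution $f$ of the first equation.

With $S=|\sin(x/2)|$, away from $0$ we have
\[
w''=\frac\alpha4\big((\alpha-1)S^{\alpha-2}-\alpha S^\alpha\big),
\]
which is integrable and symmetric decreasing. If $\alpha=1$, then $w''$ also contains a positive Dirac mass at $0$. In either case $\phi_{xx}=w''*\kappa$ is symmetric decreasing.

After convolving $\phi$ and the initial value with a symmetric decreasing mollifier, we may assume that they are smooth in $x$. Then $v=f_x$ vanishes at $0$ and $\pi$, and on $(0,\pi)$ it satisfies
\[
v_t-Dv_{xx}-\phi_xv_x-2\phi_{xx}v=\phi_{xxx}f\le0 .
\]
So $v\le0$ on $(0,\pi)$. This property persists when the mollifier is removed.
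\end{proof}

In this class every past deposit pulls towards the origin, and a concentrated one pulls strongly.

\begin{lem}\label{l5.2}
Let $q$ be continuous and symmetric decreasing. Then $w'*q\ge0$ on $[0,\pi]$, and $w'*q>0$ on $(0,\pi)$ unless $q$ is constant.

If $f$ is a continuous symmetric decreasing probability density with $\int_{-\ell}^\ell f\ge3/4$ for some $\ell\in(0,\pi/4]$, then
\begin{equation}\label{5.2}
\Big(\int_\T f^\delta\Big)^{d-1}(w'*f^\delta)(x)\sin x\ge c\,\ell^{\alpha-d(\delta-1)}\qquad\text{for }\frac\ell2\le x\le\frac\pi2,
\end{equation}
where $c$ depends only on $\alpha$, $d$ and $\delta$.
\end{lem}

\begin{proof}
Write $q=q(\pi)+\int_0^\pi\mathbf 1_{[-s,s]}\,d\nu(s)$ with a nonnegative measure $\nu$. Then
\[
(w'*q)(x)=\int_0^\pi\big(w(x+s)-w(x-s)\big)\,d\nu(s).
\]
Since $\sin^2\frac{x+s}2-\sin^2\frac{x-s}2=\sin x\sin s$, the integrand is positive for $x,s\in(0,\pi)$. This proves the first claim.

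Let $\ell/2\le x\le\pi/2$ and $s\le2\ell$. The concavity of $y\mapsto y^{\alpha/2}$ and the bound $x+s\le5x$ give
\[
w(x+s)-w(x-s)\ge\frac\alpha2\Big(\sin\frac{x+s}2\Big)^{\alpha-2}\sin x\sin s\ge c\,s\,x^{\alpha-1}.
\]
Consequently
\[
(w'*q)(x)\ge c\,x^{\alpha-1}\int_\T\big(q-q(2\ell)\big)_+ .
\]
Now take $q=f^\delta$. The mass of $f$ in $\{\ell\le|x|\le2\ell\}$ is at most $1/4$, so $f(2\ell)\le1/(8\ell)$. By Jensen's inequality, $\int_{-\ell}^\ell f^\delta\ge2\ell(3/(8\ell))^\delta$. Hence
\[
\int_\T f^\delta\ge\int_\T\big(q-q(2\ell)\big)_+\ge c\,\ell^{1-\delta},
\]
and \eqref{5.2} follows from $x^{\alpha-1}\sin x\ge c\,\ell^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Put
\[
\eta=\frac{d(\delta-1)-\alpha}3>0,\qquad A=24(D+2),\qquad\ell_j=2^{-j}\ell_0,\qquad\tau_j=\ell_j^\eta .
\]
Here $\ell_0\le\pi/4$ is so small that $T_*=\sum_j\tau_j\le1$; it will be decreased once more below. Divide $[0,T_*)$ into consecutive intervals $I_0,I_1,\dots$ of lengths $\tau_0,\tau_1,\dots$. Suppose for a contradiction that $\Tm>T_*$.

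By \eqref{5.1},
\begin{equation}\label{5.3}
\phi_x(t)=e^{-\mu t}\,w'*\kappa(0)+\rho m^\delta\int_0^te^{-\mu(t-s)}\Big(\int_\T f^\delta\Big)^{d-1}w'*f^\delta\,ds .
\end{equation}
All terms are nonnegative on $[0,\pi]$, by Lemmas \ref{l5.1} and \ref{l5.2}. We prove by induction that
\begin{equation}\label{5.4}
\phi_x(x,t)\sin x\ge\frac A{\tau_j}\qquad\text{for }t\in I_j,\quad\ell_j\le x\le\frac\pi2 .
\end{equation}
For $j=0$ this follows from the first term in \eqref{5.3}, if $\Lambda$ is chosen large after $\ell_0$ has been fixed.

Assume \eqref{5.4} for some $j$. The function $V=\int_\T(1-\cos x)f$ takes values in $[0,2]$ and satisfies $V'\le D-\int_\T f\phi_x\sin x$. The last integrand is even and nonnegative. Integration over $I_j$ therefore gives
\[
\frac1{\tau_j}\int_{I_j}\int_{\ell_j\le|x|\le\pi/2}f\le\frac{D+2}A=\frac1{24}.
\]
Since $f$ is symmetric decreasing, its mass in $\{|x|\ge\pi/2\}$ is at most twice its mass in $\{\pi/4\le|x|\le\pi/2\}$. So the average over $I_j$ of the mass outside $[-\ell_j,\ell_j]$ is at most $1/8$. By Chebyshev's inequality,
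\begin{equation}\label{5.5}
\int_{-\ell_j}^{\ell_j}f(x,t)\,dx\ge\frac34\quad\text{on a subset of $I_j$ of measure at least }\frac{\tau_j}2 .
\end{equation}
We keep only these times in \eqref{5.3} and apply \eqref{5.2}. For $t\in I_{j+1}$ and $\ell_{j+1}\le x\le\pi/2$ we obtain
\[
\phi_x\sin x\ge c\,\tau_j\ell_j^{-3\eta}=c\,\ell_j^{-2\eta},
\]
with $c$ independent of $j$, $\ell_0$ and $\Lambda$. If $\ell_0$ is small, this is at least $A/\tau_{j+1}=2^\eta A\ell_j^{-\eta}$. The induction is complete.

Thus \eqref{5.5} holds for every $j$, and so $\sup_{\T\times I_j}f\ge3/(8\ell_j)\to\infty$. This contradicts the continuity of $f$ on $\T\times[0,T_*]$. Hence $\Tm\le T_*<\infty$, and $\|u(t)\|_\infty$ is unbounded as $t\to\Tm$ by Lemma \ref{l2.1}.
\end{proof}

\end{document}
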